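# Temporal Exploration of Markovian Graph Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** An explorer who knows a sequence of connected $n$-vertex graphs in advance, and crosses at most one edge of each, may need $\Theta(n^2)$ steps to visit every vertex. Baguley, Göbel, Klodt, Skretas, Sylvester and Zamaraev proved that $O(n^{3/2})$ steps suffice when the graphs are independent and identically distributed. They asked which properties of a Markov chain on graphs guarantee fast exploration.

We show that a weak local symmetry between past and future is enough. Suppose that, given the current state of the chain, the graphs $\tau$ steps earlier and $\tau$ steps later have distributions that overlap by at least $\delta$. Then with high probability the exploration time is $O(n^{3/2}\sqrt{\tau}/\delta)$, and this is tight in all three parameters. The chain need not be stationary, ergodic or time-homogeneous. In particular, every stationary reversible chain can be explored in $O(n^{3/2})$ steps, however slowly it mixes. For mixing time $t_{\rm mix}\le n$, the worst-case exploration time is $\Theta(n^{3/2}\sqrt{t_{\rm mix}})$. One deterministic polynomial-time algorithm attains these bounds without knowing the chain. We also disprove the conjecture of the same authors that greedy exploration is within a constant factor of optimal.

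## 1 Introduction

A network whose links change over time can be recorded as a *temporal graph*: a sequence $\mathcal G=(G_1,G_2,\dots)$ of graphs, called *snapshots*, on a common vertex set $[n]$. A walk in such a network must respect the order of the snapshots. It therefore cannot be retraced, and tasks that are easy in static graphs can become very slow.

**Temporal Graph Exploration.** Michail and Spirakis [12] introduced the problem of visiting all vertices of a known temporal graph as early as possible. We write $\mathrm{Texp}(\mathcal G)$ for the time this takes from a worst starting vertex. If all snapshots are connected, then $\mathrm{Texp}(\mathcal G)\le n^2$. Erlebach, Hoffmann and Kammer [6] matched this order with a sequence of stars whose centre rotates through half of the vertices.

Two kinds of hypothesis relevant here are known to beat the quadratic bound. The first restricts degrees. Let $D$ be the average, over the vertices, of the largest degree that the vertex ever has. After work of Erlebach, Kammer, Luo, Sajenko and Spooner [7] and of Bastide, Groenland, Michel, Rambaud and Smolarova [3], Meintrup [11] proved the bound $O(Dn\log^3(1+n/D))$. Carnevale [4] proved the lower bound $\Omega(Dn\log(2n/D))$. When $D$ is linear in $n$, as it is for rotating stars, degrees give no saving.

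The second hypothesis is randomness. In the *Random Spanning Tree* (RST) model of Baguley, Göbel, Klodt, Skretas, Sylvester and Zamaraev [2], the snapshots are independent samples from one arbitrary distribution on trees. These authors proved the tight bound $O(n^{3/2})$ with no restriction on degrees. Their proof, like the treatment of this model in [3], finds fixed pairs of vertices that are quickly connected at all times. Such pairs need not exist once the snapshots are dependent or their distribution drifts.

Dependence is usually modelled by a Markov chain, as in work on random walks [1] and flooding [5]. In [2, Section 1.3] it is asked which properties of the chain make exploration fast, and ergodicity and rapid mixing are suggested as candidates. We study this question in the following setting.

> **Markov model.** Let $(Z_t)_{t\ge1}$ be a finite-state Markov chain. Its initial distribution is arbitrary, and its transition probabilities may depend on $t$. The snapshot at time $t$ is $G_t=g_t(Z_t)$, where $g_t$ maps states to connected graphs on $[n]$.

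This includes all deterministic temporal graphs, so some assumption is necessary. The *overlap* of distributions $\mu,\mu'$ is $\sum_x\min\{\mu(x),\mu'(x)\}=1-d_{\rm TV}(\mu,\mu')$.

> **Balance.** Let $\tau\in\mathbb N$ and $\delta\in(0,1]$. A pair $(t,z)$ with $t>\tau$ and $\mathbb P[Z_t=z]>0$ is *balanced* if, given $Z_t=z$, the laws of $G_{t-\tau}$ and $G_{t+\tau}$ have overlap at least $\delta$. The model is *$(\tau,\delta)$-balanced* if all such pairs are balanced.

### 1.1 Our results

Our main result is that balance alone guarantees fast exploration. Throughout, $n$ is sufficiently large.

**Theorem 1.1.** *There is an absolute constant $C$ such that every $(\tau,\delta)$-balanced Markov model satisfies*
$$\mathbb P\big[\mathrm{Texp}(\mathcal G)\le C\,n^{3/2}\sqrt{\tau}/\delta\big]\ge 1-e^{-\sqrt n}.$$
*With the same probability, such an exploration is found by a deterministic polynomial-time algorithm that is given only the starting vertex and the first $n^2$ snapshots.*

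Call a model *homogeneous* if neither its transition probabilities nor $g_t$ depend on $t$. For a stationary reversible chain, $Z_{t-1}$ and $Z_{t+1}$ have the same law given $Z_t$. A homogeneous model driven by such a chain is thus $(1,1)$-balanced.

**Corollary 1.2.** *Every homogeneous model whose chain is stationary and reversible can be explored in $O(n^{3/2})$ steps with probability at least $1-e^{-\sqrt n}$.*

Neither ergodicity nor mixing is required. RST models are a special case, so we obtain a short new proof of the $O(n^{3/2})$ bound of [2], although with a larger failure probability than their $e^{-n}$. Stationarity cannot simply be dropped from the corollary. A strongly biased walk along a path of states is reversible, and when started at one end it can play any prescribed sequence of snapshots with high probability.

Theorem 1.1 also tolerates an adversary. Suppose the snapshots are independent with arbitrary laws $\mu_1,\mu_2,\dots$ satisfying $d_{\rm TV}(\mu_t,\mu_{t+1})\le1/4$. The distribution may then change completely every four steps. The model is still $(1,1/2)$-balanced, and is explored in $O(n^{3/2})$ steps.

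For chains that are not reversible, we determine the effect of the mixing time.

**Theorem 1.3.** *Consider a homogeneous model whose chain is irreducible and aperiodic, with mixing time $t_{\rm mix}$ and any initial distribution. With probability at least $1-e^{-\sqrt n}$, we have $\mathrm{Texp}(\mathcal G)=O(n^{3/2}\sqrt{t_{\rm mix}})$.*

Exploration is therefore subquadratic whenever $t_{\rm mix}=o(n)$. In comparison, applying [2] to a nearly independent subsequence of the snapshots gives $O(n^{3/2}t_{\rm mix}\log n)$. Both of our upper bounds are optimal until they reach $n^2$.

**Theorem 1.4.** *Each of the following lower bounds holds with probability $1-e^{-\Omega(n)}$.*

1. *For all $\tau\in\mathbb N$ and $\delta\in(0,1/2]$, some $(\tau,\delta)$-balanced model has $\mathrm{Texp}(\mathcal G)=\Omega(\min\{n^2,n^{3/2}\sqrt\tau/\delta\})$.*
2. *For all $T\ge2$, some homogeneous model with $t_{\rm mix}\le T$ has $\mathrm{Texp}(\mathcal G)=\Omega(\min\{n^2,n^{3/2}\sqrt T\})$.*

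Finally, consider the *greedy* explorer, who always travels to an unvisited vertex that can be reached earliest. Ties may be broken by any rule that does not inspect snapshots after the arrival time, for example by label or at random. Conjecture 1.4 of [2] asserts that greedy exploration is within a constant factor of optimal in every RST model. In fact it can lose a polynomial factor.

**Theorem 1.5.** *For infinitely many $n$ there is an RST model in which, with probability $1-o(1)$, we have $\mathrm{Texp}(\mathcal G)=O(n\log n)$ while greedy exploration takes $\Omega(n^{3/2})$ steps.*

### 1.2 Techniques & proof outline

In a sequence of stars, the explorer gets from one leaf to another by entering a centre and waiting until it is the centre again. For independent stars, the birthday paradox makes this happen in $O(\sqrt n)$ steps. We prove a version of this for arbitrary snapshots that needs only balance.

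1. Every vertex holds a *list* of targets visited by some walk ending there. The lists are updated once per short time window. We want the list at a typical target $y$ to grow with constant probability in each window.
2. In each window we run the temporal depth-first search of [2] forwards from $y$. It reaches one new vertex per step. A deterministic count shows that most of these vertices can receive a list that would improve the list at $y$.
3. It remains to get back to $y$ from one of them, so we run the same search backwards in time. Balance couples a snapshot from the past with an identical snapshot from the future. In that snapshot the two searches use initial segments of the same vertex order, so one segment contains the other.
4. If the backward segment is often the longer one, a birthday argument shows that a return is likely. Otherwise we apply the whole proof with time reversed.

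The joint use of forward and backward reachable sets, and the count in Step 2, are close in spirit to [3, 11]. Step 4 uses one martingale in each direction of time, a device familiar from the work of Lyons and Zheng [10] on reversible processes. Our lower bounds modify the star constructions of [2, 6].

### 1.3 Future directions and open problems

Our bounds do not improve when degrees are small. For RST models of maximum degree $d$, the conjectured exploration time is $O(n\sqrt d)$ [2, Conjecture 1.3]. We do not know whether $n\sqrt d\,(\log n)^{O(1)}$ steps suffice for all stationary reversible models of maximum degree $d$. Our results also leave the logarithmic gap between the adversarial bounds of [4] and [11] unchanged.

## 2 Preliminaries

In step $t$, a temporal walk either waits or crosses one edge of $G_t$. We say that $u$ *reaches* $v$ *within* an interval $I$ of steps if some walk using only these steps leads from $u$ to $v$. Every vertex reaches itself. All snapshots are connected, so the set reached from a vertex grows in each step until it is $[n]$. This gives the following standard fact.

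**Lemma 2.1** ([6, Lemma 2.1]). *Within any $n$ consecutive steps, every vertex reaches every other vertex. Hence $\mathrm{Texp}(\mathcal G)\le n^2$.*

**Probability.** Let $\mathcal F_{\le t}$ be the $\sigma$-algebra generated by $(Z_s)_{s\le t}$, and define $\mathcal F_{<t}$, $\mathcal F_{\ge t}$ and $\mathcal F_{>t}$ similarly. The Markov property says that $\mathcal F_{\le t}$ and $\mathcal F_{\ge t}$ are independent given $Z_t$. In particular, a finite segment of a Markov chain read backwards is a Markov chain. We only ever condition on states of positive probability.

The *median* of an integer-valued random variable $\xi$ is the least $m$ with $\mathbb P[\xi\le m]\ge1/2$. It also satisfies $\mathbb P[\xi\ge m]\ge1/2$.

For an irreducible aperiodic transition matrix $P$ with stationary law $\pi$, let $d(t)=\max_z d_{\rm TV}(P^t(z,\cdot),\pi)$. The mixing time $t_{\rm mix}$ is the least $t\ge1$ with $d(t)\le1/4$. The function $d$ is non-increasing, and $d(\ell\,t_{\rm mix})\le2^{-\ell}$ [9, Chapter 4]. The concentration inequality we use is in Appendix A.

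## 3 Exploration in $O(n^{3/2}\sqrt\tau/\delta)$ time

To treat Theorems 1.1 and 1.3 together, we weaken the hypothesis.

**Definition 3.1.** A Markov model is *weakly $(\tau,\delta)$-balanced* if, for every $t>\tau$ and given any value of $Z_{t-\tau}$, the pair $(t,Z_t)$ is balanced with probability at least $1/2$.

Fix $\varepsilon=1/100$ and $c=8/\varepsilon^2$. The main work is to visit a constant fraction of a prescribed set.

**Theorem 3.2.** *Consider a weakly $(\tau,\delta)$-balanced model and a fixed set $X\subseteq[n]$ of size $k\ge1$. Put*
$$r=\Big\lceil \frac{cn}{\delta}\sqrt{\frac{\tau}{k}}\Big\rceil,$$
*and suppose that $3r<n$. Let $N\ge k$ be an integer, and fix an interval of $5(Nr+n)$ steps. With probability at least $1-5e^{-\varepsilon^2N/8}$, some walk within this interval visits at least $\varepsilon k$ vertices of $X$.*

The proof constructs the walk from the snapshots in polynomial time, given $X,\tau,\delta$ and $N$. We first deduce the two upper bounds.

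*Proof of Theorem 1.1.* We prove the theorem for weakly balanced models. Put $\kappa=\sqrt\tau/\delta\ge1$ and $k_0=\kappa\sqrt n$. If $k_0>n/(36c^2)$, then Lemma 2.1 suffices. Otherwise every $k>k_0$ satisfies
$$cn\kappa/\sqrt k\le cn\sqrt{k_0/n}\le n/6,$$
so Theorem 3.2 applies to sets of size $k$.

Use it with $N=\lceil40\varepsilon^{-2}k^{3/4}n^{1/4}\rceil$. The number of sets of size $k$ is at most $e^{k\ln(en/k)}\le e^{4k^{3/4}n^{1/4}}$. Take a union bound over all $k>k_0\ge\sqrt n$, all sets of size $k$ and all starting times up to $n^3$. The conclusion of Theorem 3.2 holds for all these choices, except with probability at most $5n^4e^{-n^{5/8}}\le e^{-\sqrt n}$.

On this event we explore in stages. If $k>k_0$ vertices are unvisited, we spend $n$ steps travelling to the start of the walk that Theorem 3.2 supplies for the following interval, and then follow that walk. The stage takes $O(\kappa n^{5/4}k^{1/4})$ steps and leaves at most $(1-\varepsilon)k$ vertices unvisited. The stage lengths therefore sum to $O(\kappa n^{3/2})=O(n^2)$, so all stages do start before time $n^3$. The remaining vertices, at most $k_0$ of them, are visited one at a time in at most $nk_0=\kappa n^{3/2}$ steps.

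If the parameters are unknown, run this procedure for all $\tau\le n$ and $\delta\in\{1,1/2,\dots,1/n\}$ with $k_0\le n/(36c^2)$, abandoning any run that exceeds $n^2$ steps. Output the shortest exploration found, including the one from Lemma 2.1. Rounding $\delta$ down preserves weak balance and costs a factor of at most two. ∎

*Proof of Theorem 1.3.* By Lemma 2.1 we may assume $t_{\rm mix}\le n$. Put $\tau=5t_{\rm mix}$ and $\eta=1/32$, so that $d(\tau)\le\eta$. Wait for the first $\tau$ steps and discard them. The law of every remaining $Z_t$ is within $\eta$ of $\pi$.

The law of $(Z_{t-\tau},Z_t)$ is then within $2\eta$ of $\pi\otimes\pi$, and hence within $3\eta$ of $\pi\otimes\mathrm{Law}(Z_t)$. Equivalently,
$$\mathbb E\, d_{\rm TV}\big(\mathrm{Law}(Z_{t-\tau}\mid Z_t),\pi\big)\le3\eta.$$
Call a value of $Z_t$ *bad* if this distance exceeds $1/2$. By Markov's inequality, $Z_t$ is bad with probability at most $6\eta$. Conditioning on a value of $Z_{t-\tau}$ changes the law of $Z_t$ by at most $2\eta$, so the conditional probability of being bad is at most $8\eta=1/4$.

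If $Z_t$ is not bad, the conditional laws of $G_{t-\tau}$ and $G_{t+\tau}$ have overlap at least $1/2-\eta\ge1/4$. The model is thus weakly $(\tau,1/4)$-balanced, and the preceding proof applies. ∎

For the rest of the section, fix the data of Theorem 3.2. From $k\le n$ and $3r<n$ we get $\tau<n$ and
$$\delta r\ge c\sqrt{n\tau}\ge c\tau. \tag{1}$$

### 3.1 Temporal searches and the list algorithm

A *window* is an interval $I=[a,b]$ of $r+2\tau\le3r<n$ steps. Its *interior* $J=[a+\tau,b-\tau]$ has $r$ steps. A *phase* consists of $H=\lceil n/r\rceil$ consecutive windows, and lasts at most $4n$ steps.

We use $\lceil N/H\rceil$ phases, with a gap of $n$ steps between consecutive phases. They fit into $5(Nr+n)$ steps. From now on, $N$ denotes the actual number of windows, which can only be larger.

**Searches.** For each vertex $y$ and connected graph $G$, fix a depth-first order $\sigma_{y,G}$ of the vertices, starting at $y$. We only need that every vertex other than $y$ has an earlier neighbour.

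Fix a window $[a,b]$ and a vertex $y$. The *forward search* from $y$ is the temporal DFS of [2]. Initially only $y$ is marked. For $s=a,\dots,b$, it marks the first unmarked vertex in $\sigma_{y,G_s}$. We denote this vertex by $f_s$ and call it an *arrival* of $y$. Its position in the order is denoted by $\phi_s$. Since $f_s$ has a marked neighbour in $G_s$, induction gives:

* **(S1)** The arrivals $f_a,\dots,f_b$ are distinct, and $y$ reaches $f_s$ within $[a,s]$.

The *backward search* applies the same rule, with its own marks, for $s=b,b-1,\dots,a$. Let $\beta_s$ be the position of the vertex that it marks in step $s$. After that step the first $\beta_s$ vertices are all marked, so:

* **(S2)** Each of the first $\beta_s$ vertices of $\sigma_{y,G_s}$ reaches $y$ within $[s,b]$.

**Lists.** The following algorithm selects one list per phase.

> **List algorithm.** In each phase, let $X'$ be the set of vertices of $X$ that lie on no previously selected list.
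> 1. Set $L(v)=\emptyset$ for all $v\in[n]$.
> 2. For each window of the phase in turn, replace all lists simultaneously. The new list $L'(v)$ is a largest set of the form $L(u)\cup(\{v\}\cap X')$, where $u$ reaches $v$ within the window.
> 3. At the end of the phase, select a largest list.

Ties are broken by a fixed rule. The vertices of $L(v)$ are visited by a single walk that lies in the current phase and ends at $v$. List sizes never decrease during a phase and never exceed $H$. The selected lists are disjoint, and by Lemma 2.1 their walks can be joined during the gaps. We say that the algorithm *fails* if the selected lists have total size less than $\varepsilon k$.

Consider a window with initial lists $L$ and final lists $L'$, and let $y\in X'$. We say that $y$ *gains* if $|L'(y)|>|L(y)|$. An arrival $f_s$ of $y$ is *useful* if some vertex $u$ reaches $f_s$ within $[a,s]$ and satisfies
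$$|L(u)\cup\{y\}|>|L(y)|.$$
Otherwise the arrival is *wasted*. Concatenating walks gives:

* **(S3)** If a useful arrival $f_s$ reaches $y$ within $[s+1,b]$, then $y$ gains.

**Lemma 3.3.** *In one phase, the vertices of $X'$ have at most $2nH^2$ wasted arrivals in total.*

*Proof.* Fix a window and a vertex $w$. Each $y$ arrives at $w$ at most once. Suppose this arrival is wasted. Taking $u=w$ in the definition shows that $|L(w)|\le|L(y)|$. Since $y$ reaches $w$, we also have $|L(y)|\le|L'(w)|$.

Fix a value $\ell$ in this range. Among the vertices $y$ with $|L(y)|=\ell$ and a wasted arrival at $w$, let $y_0$ be one that arrives earliest. For each such $y$ we may take $u=y_0$, which gives $|L(y_0)\cup\{y\}|\le\ell=|L(y_0)|$. Hence $y\in L(y_0)$, and there are at most $H$ such vertices.

The window thus has at most $H(|L'(w)|-|L(w)|+1)$ wasted arrivals at $w$. Over the $H$ windows of a phase this sums to at most $2H^2$. Now sum over $w$. ∎

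### 3.2 Temporal searches over a Markov model

In this subsection and the next, fix a window $I=[a,b]$ with interior $J$, and a vertex $y$.

For $s\in I$ and a state $z$, define two initial segments of the order $\sigma_{y,g_s(z)}$. The length of $\Pi_s^-(z)$ is the median of $\phi_s$ given $Z_s=z$. The length of $\Pi_s^+(z)$ is the median of $\beta_s$ given $Z_s=z$. Then
$$\mathbb P[f_s\in\Pi_s^-(z)\mid Z_s=z]\ge\tfrac12. \tag{2}$$
Since $\beta_s$ is $\mathcal F_{\ge s}$-measurable, (S2) and the Markov property give
$$\mathbb P\big[\text{every vertex of }\Pi_s^+(Z_s)\text{ reaches }y\text{ within }[s,b]\ \big|\ \mathcal F_{\le s}\big]\ge\tfrac12. \tag{3}$$

We next couple the past with the future. For each balanced pair $(t,z)$, choose a measure $\nu$ on graphs, of total mass exactly $\delta$, that lies below the conditional laws of both $G_{t-\tau}$ and $G_{t+\tau}$. Define
$$\gamma_{t,z}(z^-,z^+)=\sum_{G:\,\nu(G)>0}\nu(G)\,\mathbb P[Z_{t-\tau}=z^-\mid Z_t=z,G_{t-\tau}=G]\;\mathbb P[Z_{t+\tau}=z^+\mid Z_t=z,G_{t+\tau}=G].$$
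This measure has mass $\delta$. Its marginals lie below the laws of $Z_{t-\tau}$ and $Z_{t+\tau}$ given $Z_t=z$, and it is supported on pairs of states with the same snapshot. For unbalanced pairs put $\gamma_{t,z}=0$. We abbreviate $\gamma_t=\gamma_{t,Z_t}$.

For $t\in J$, let
$$\theta_t^+=\gamma_t\{\Pi^-_{t-\tau}(z^-)\subseteq\Pi^+_{t+\tau}(z^+)\},\qquad \theta_t^-=\gamma_t\{\Pi^-_{t-\tau}(z^-)\supseteq\Pi^+_{t+\tau}(z^+)\},$$
and put $\Theta^\pm=\frac1{\delta r}\sum_{t\in J}\theta_t^\pm\in[0,1]$. On the support of $\gamma_t$, the two sets are initial segments of the same order, so one contains the other. Hence
$$\Theta^++\Theta^-\ge\tfrac1r\,\big|\{t\in J:(t,Z_t)\text{ is balanced}\}\big|. \tag{4}$$

The birthday argument uses the following measure on vertices, which is a function of $Z_t$:
$$\alpha_t(w)=\sum_{z^-,z^+}\gamma_t(z^-,z^+)\,\mathbb P[f_{t-\tau}=w\mid Z_{t-\tau}=z^-]\,\mathbf 1\{w\in\Pi^+_{t+\tau}(z^+)\}.$$
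It bounds from below both the chance of having arrived at $w$ and the chance of being offered a way back from $w$. To state this, let $\gamma_t^-$ be the first marginal of $\gamma_t$, let $\lambda_t$ be the law of $Z_{t-\tau}$ given $Z_t$, and set
$$\omega_t=\gamma_t^-(Z_{t-\tau})/\lambda_t(Z_{t-\tau})\in[0,1].$$

**Lemma 3.4.** *For every $t\in J$, the following hold.*

1. *$\alpha_t([n])\ge\theta_t^+/2$.*
2. *$\mathbb E[\omega_t\mid\mathcal F_{\ge t}]\le\delta$, and $\mathbb E[\omega_t\mathbf 1\{f_{t-\tau}=w\}\mid\mathcal F_{\ge t}]\ge\alpha_t(w)$ for every $w$.*
3. *$\mathbb P[\Pi^+_{t+\tau}(Z_{t+\tau})\cap U\ne\emptyset\mid\mathcal F_{\le t}]\ge\alpha_t(U)$ for every $\mathcal F_{\le t}$-measurable set $U\subseteq[n]$.*

*Proof.* For part 1, restrict the sum defining $\alpha_t$ to the pairs counted by $\theta_t^+$, and apply (2).

For part 2, the law of $Z_{t-\tau}$ given $\mathcal F_{\ge t}$ is $\lambda_t$. The first expectation is therefore the mass of $\gamma_t$. Since $f_{t-\tau}$ is $\mathcal F_{\le t-\tau}$-measurable, the Markov property shows that the second equals
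$$\sum_{z^-}\gamma_t^-(z^-)\,\mathbb P[f_{t-\tau}=w\mid Z_{t-\tau}=z^-]\ge\alpha_t(w).$$

For part 3, summing the definition over $w\in U$ gives $\alpha_t(U)\le\gamma_t\{\Pi^+_{t+\tau}(z^+)\cap U\ne\emptyset\}$. The second marginal of $\gamma_t$ lies below the law of $Z_{t+\tau}$ given $\mathcal F_{\le t}$, and the claim follows. ∎

### 3.3 Returning from an arrival

Put $q=\varepsilon\delta r/n$. For $t\in J$, let
$$D_t=\Big\{w\in[n]:\sum_{t'\in J,\ t'\ge t}\alpha_{t'}(w)<q\Big\}.$$
This set is $\mathcal F_{\ge t}$-measurable. For $t\in J$, call the arrival $f_{t-\tau}$ *promising* if $f_{t-\tau}\notin D_t$. Let $S$ be the number of promising arrivals, and put
$$Y=\min\{1,S/(\delta r)\}.$$
Both $Y$ and $\Theta^+$ are functions of $Z_a,\dots,Z_b$, and neither depends on the lists.

Exposing the chain backwards shows that a large $\Theta^+$ produces many promising arrivals.

**Lemma 3.5.** $\mathbb E[\Theta^+-2Y\mid\mathcal F_{>b}]\le3\varepsilon$.

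*Proof.* For each $w$, the times $t$ with $w\in D_t$ form a final segment of $J$, on which $\alpha_t(w)$ sums to less than $q$. Thus $\sum_{t\in J}\alpha_t(D_t)\le nq=\varepsilon\delta r$.

Let $S'=\sum_{t\in J}\omega_t\mathbf 1\{f_{t-\tau}\notin D_t\}$. Condition the $t$-th term on $\mathcal F_{\ge t}$. Parts 1 and 2 of Lemma 3.4 give
$$\mathbb E[S'\mid\mathcal F_{>b}]\ge\mathbb E\Big[\sum_{t\in J}\alpha_t([n]\setminus D_t)\ \Big|\ \mathcal F_{>b}\Big]\ge\frac{\delta r}{2}\,\mathbb E[\Theta^+\mid\mathcal F_{>b}]-\varepsilon\delta r. \tag{5}$$

It remains to handle the truncation in $Y$. Let $M_t=\omega_t-\mathbb E[\omega_t\mid\mathcal F_{\ge t}]$ and $M=\sum_{t\in J}M_t$. We have $S'\le S$ and $S'\le\sum_t\omega_t\le\delta r+|M|$. Therefore
$$\delta r\,Y\ge S'-|M|. \tag{6}$$

If $t'\ge t+\tau$, then $M_{t'}$ is $\mathcal F_{\ge t}$-measurable, so $\mathbb E[M_tM_{t'}\mid\mathcal F_{>b}]=0$. Also $\mathbb E[M_t^2\mid\mathcal F_{>b}]\le\delta$, because $\omega_t\in[0,1]$ has conditional mean at most $\delta$. Applying Cauchy–Schwarz to the remaining pairs gives $\mathbb E[M^2\mid\mathcal F_{>b}]\le2\tau\delta r$. By (1),
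$$\mathbb E\big[|M|\ \big|\ \mathcal F_{>b}\big]\le\delta r\sqrt{2/c}=\varepsilon\delta r/2.$$
Together with (5) and (6), this proves the lemma. ∎

Exposing the chain forwards turns promising arrivals into gains. The set $X'$ and the lists at the start of the window are $\mathcal F_{<a}$-measurable. For $y\in X'$, let $\Gamma$ be the indicator that $y$ gains, let $W$ be its number of wasted arrivals, and put $\widehat W=\min\{1,W/(\delta r)\}$.

**Lemma 3.6.** *On the event $y\in X'$, we have $\mathbb E[Y-\widehat W-2\Gamma\mid\mathcal F_{<a}]\le\varepsilon$.*

*Proof.* We condition on $\mathcal F_{<a}$ throughout. Let $U_s$ be the set of useful arrivals among $f_a,\dots,f_s$, with $U_{a-1}=\emptyset$. It is $\mathcal F_{\le s}$-measurable. Define the stopping time
$$\rho=\min\{s\in I:\Pi_s^+(Z_s)\cap U_{s-1}\ne\emptyset\},$$
with $\rho=\infty$ if there is no such $s$. Applying (3) and (S3) on each event $\{\rho=s\}$ gives
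$$\mathbb P[\rho<\infty]\le2\,\mathbb E[\Gamma]. \tag{7}$$

Let $t\in J$. If $\rho>t$ and $\Pi^+_{t+\tau}(Z_{t+\tau})$ meets $U_t$, then $\rho\le t+\tau$. Part 3 of Lemma 3.4 therefore yields
$$\mathbb E\Big[\sum_{t\in J}\mathbf 1\{\rho>t\}\,\alpha_t(U_t)\Big]\le\sum_{t\in J}\mathbb P[t<\rho\le t+\tau]\le\tau. \tag{8}$$

At least $(S-W)_+$ arrivals are both useful and promising, and they are distinct vertices by (S1). Such an arrival $f_{t-\tau}$ belongs to $U_{t'}$ for all $t'\ge t$. It thus contributes at least $q$ to $\sum_{t'\in J}\alpha_{t'}(U_{t'})$. By (8),
$$\mathbb E\big[\mathbf 1\{\rho=\infty\}(S-W)_+\big]\le\tau/q. \tag{9}$$

Finally, we always have
$$Y\le\mathbf 1\{\rho<\infty\}+\widehat W+\mathbf 1\{\rho=\infty\}\frac{(S-W)_+}{\delta r}.$$
Taking expectations and using (7), (9) and (1) gives
$$\mathbb E[Y-\widehat W-2\Gamma]\le\frac{\tau}{q\delta r}=\frac{n\tau}{\varepsilon\delta^2r^2}\le\frac1{\varepsilon c^2}\le\varepsilon.\qquad∎$$

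### 3.4 Proof of Theorem 3.2

For a quantity $Q$ defined for each window and each $y\in X$, let $\langle Q\rangle$ be its average over these $Nk$ pairs. We set $\widehat W=\Gamma=0$ when $y\notin X'$.

**Lemma 3.7.** *The probability that the list algorithm fails and $\langle\Theta^+\rangle>16\varepsilon$ is at most $2e^{-\varepsilon^2N/8}$.*

*Proof.* For each window, average $\Theta^+-2Y$ over $y\in X$. These averages lie in $[-2,1]$. Expose the windows from last to first. By Lemmas 3.5 and A.1,
$$\langle\Theta^+\rangle\le2\langle Y\rangle+4\varepsilon \tag{10}$$
except with probability $e^{-\varepsilon^2N/8}$.

Similarly, average $\mathbf 1\{y\in X'\}(Y-\widehat W-2\Gamma)$ over $y\in X$. These averages lie in $[-3,1]$. Expose the windows from first to last. By Lemmas 3.6 and A.1,
$$\langle Y\rangle\le\langle\mathbf 1\{y\notin X'\}\rangle+\langle\widehat W\rangle+2\langle\Gamma\rangle+2\varepsilon \tag{11}$$
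except with probability $e^{-\varepsilon^2N/8}$.

Suppose that (10) and (11) hold and that the algorithm fails. We bound the three averages on the right of (11).

* Fewer than $\varepsilon k$ vertices are ever selected, so $\langle\mathbf 1\{y\notin X'\}\rangle\le\varepsilon$.
* By Lemma 3.3, the bound $H\le2n/r$ and the choice of $r$,
$$\langle\widehat W\rangle\le\frac{2nH^2}{kH\cdot\delta r}\le\frac{4n^2}{k\delta r^2}\le\frac4{c^2}\le\varepsilon.$$
* The number of gains of a vertex in a phase is at most the size of the list selected in that phase. Each vertex therefore gains fewer than $\varepsilon k\le\varepsilon N$ times in total, and $\langle\Gamma\rangle\le\varepsilon$.

Thus $\langle Y\rangle\le6\varepsilon$, and (10) gives $\langle\Theta^+\rangle\le16\varepsilon$. ∎

*Proof of Theorem 3.2.* Run the list algorithm twice: once on the snapshots in their given order, and once on the same windows with time reversed. Snapshots are undirected, so a walk found by the second run can be read backwards as a walk in $\mathcal G$. It suffices that one run does not fail.

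The reversed states form a Markov chain with the same balanced pairs. For it we use the measures $\gamma_{t,z}$ with their coordinates exchanged. Reversal exchanges the forward and backward searches, hence $\Pi^-$ and $\Pi^+$, and hence $\Theta^+$ and $\Theta^-$. The proof of Lemma 3.7 did not use Definition 3.1, so the lemma applies to both runs. Except with probability $4e^{-\varepsilon^2N/8}$, the failure of both runs implies
$$\langle\Theta^++\Theta^-\rangle\le32\varepsilon=0.32.$$

On the other hand, every $t\in J$ satisfies $t-\tau\ge a$. By weak balance, the right side of (4) has expectation at least $1/2$ given $\mathcal F_{<a}$. Lemma A.1 shows that, except with probability $e^{-\varepsilon^2N/8}$,
$$\langle\Theta^++\Theta^-\rangle\ge\tfrac12-\varepsilon=0.49.$$
Hence both runs fail with probability at most $5e^{-\varepsilon^2N/8}$. ∎

## 4 Markovian Temporal Graphs on Stars

### 4.1 Tightness of the upper bounds

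Let $m=\lfloor n/3\rfloor$. Choose distinct vertices $a_i,b_i$ for $i\in\mathbb Z_m$, and call the other vertices *non-centres*. There are at least $m$ non-centres.

Fix $\tau\in\mathbb N$ and $p\in(0,1]$. A state is a pair $Z_t=(V_t,\eta_t)\in\mathbb Z_m\times\{0,1\}$. Let $\pi$ be the product of the uniform law on $\mathbb Z_m$ and the Bernoulli law with parameter $p$, and start the chain in $\pi$. In each step the state is resampled from $\pi$ with probability $1/\tau$. Otherwise it becomes $(V_t+1,\eta_t)$.

The snapshot $G_t$ is the spanning star with centre $a_{V_t}$ if $\eta_t=1$, and with centre $b_{t\bmod m}$ if $\eta_t=0$.

**Lemma 4.1.** *Let $s=\lfloor\min\{m/8,\sqrt{\tau m/8}/p\}\rfloor$. Given any history, the next $s$ snapshots have distinct centres with probability at least $1/2$.*

*Proof.* Number these steps $1,\dots,s$, and condition also on the state in step $1$. Call step $1$ and all resampling steps *fresh*.

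Suppose steps $i<j$ have the same centre, with $j$ minimal. Since $s<m$, we have $Z_i=Z_j$ and $\eta_i=1$. One of $i,j$ is fresh, since otherwise steps $i-1$ and $j-1$ would have the same centre.

Fix $i<j$ and a history up to step $i$ with $\eta_i=1$. The event $Z_j=Z_i$ requires a resampling in $(i,j]$, so it has probability at most $p/m$. The probability that it occurs and $j$ is fresh is $p/(\tau m)$.

The expected number of fresh steps with $\eta_i=1$ is at most $1+ps/\tau$. The expected number of all steps with $\eta_i=1$ is at most $\tau+ps$. A repeated centre therefore has probability at most
$$\frac{ps}{m}\Big(1+\frac{ps}{\tau}\Big)+\frac{ps}{\tau m}(\tau+ps)=\frac{2ps}{m}+\frac{2p^2s^2}{\tau m}\le\frac12.\qquad∎$$

*Proof of Theorem 1.4.* As observed in [2, 6], travelling between two distinct non-centres requires two snapshots with the same centre. Indeed, such a walk has one more edge than it has internal vertices, and each edge contains the centre of its snapshot.

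Put $t_0=0$, and let $t_{i+1}$ be the first time by which two snapshots after $t_i$ have had the same centre. Then $\mathrm{Texp}(\mathcal G)\ge t_{m-1}$. By Lemma 4.1, each difference $t_{i+1}-t_i$ exceeds $s$ with conditional probability at least $1/2$. By Lemma A.1, with probability $1-e^{-\Omega(n)}$,
$$\mathrm{Texp}(\mathcal G)\ge s(m-1)/4=\Omega\big(\min\{n^2,n^{3/2}\sqrt\tau/p\}\big).$$

Any $\tau$ consecutive transitions include a resampling with probability at least $1/2$. The chain is stationary, so the law of $(Z_t,Z_{t+\tau})$ is at least $\frac12\pi\otimes\pi$ pointwise. Hence, given $Z_t$, the laws of both $Z_{t-\tau}$ and $Z_{t+\tau}$ are at least $\pi/2$. Each star centred at a vertex $a_i$ thus has conditional probability at least $p/(2m)$ at both times. The model is $(\tau,p/2)$-balanced, and taking $p=2\delta$ proves part 1.

For part 2, take $p=1$ and $\tau=\lfloor T/2\rfloor$. The model is then homogeneous, with state space $\mathbb Z_m\times\{1\}$. Its mixing time is at most $2\tau\le T$, because $(1-1/\tau)^{2\tau}<1/4$. ∎

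### 4.2 Lower bound for greedy exploration

We add to the random stars a hub from which some leaves can be visited very quickly. Exploiting the hub requires choosing a leaf by when it can be left, which the greedy explorer does not do.

*Proof of Theorem 1.5.* Let $m$ be a perfect square and $n=2m+1$. The vertices are a hub $o$, a set $K$ of $m$ centres, and $m$ leaves. Each snapshot is sampled independently as follows. Choose a uniformly random *current centre* in $K$, and join it to $o$ and to the rest of $K$. Independently join each leaf to $o$ with probability $m^{-1/2}$, and otherwise to the current centre. The result is a spanning tree.

*A fast exploration.* Travel to $o$ in at most $n$ steps. Suppose that $j$ leaves are unvisited, and consider the next two blocks of $g_j=\lceil\sqrt{m/j}\rceil\le\sqrt m$ steps each. A given leaf is adjacent to $o$ at some time in a given block with probability
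$$1-(1-m^{-1/2})^{g_j}\ge\frac{g_j}{2\sqrt m}\ge\frac1{2\sqrt j}.$$
By independence, some unvisited leaf is adjacent to $o$ in both blocks with probability at least $1-e^{-1/4}>1/5$. If so, visit it and return to $o$. Otherwise wait and try the next two blocks.

The expected time to visit all leaves is at most $\sum_{j=1}^m10g_j\le40m$. By Markov's inequality, it takes $O(n\log n)$ steps with probability $1-o(1)$. Afterwards, move to the current centre in every step. This visits all of $K$ within $\lceil2m\ln m\rceil$ steps, except with probability at most $1/m$.

*The greedy exploration.* Let $T_i$ be the time at which the greedy explorer reaches its $i$-th distinct leaf $x_i$. Fix any independent random bits used for breaking ties. Then $T_i$ is a stopping time, and $x_i$ is determined by the snapshots up to $T_i$.

Let $s=\lfloor\sqrt m/4\rfloor$. Consider the event that, in the $s$ steps after $T_i$, the leaf $x_i$ is never adjacent to $o$ and no current centre is repeated. Its conditional probability is at least
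$$1-\frac{s}{\sqrt m}-\frac{s^2}{2m}>\frac12.$$
On this event, the only neighbour of $x_i$, and of each earlier centre from these steps, is the current centre. By induction the explorer stays in $K\cup\{x_i\}$, so $T_{i+1}-T_i>s$. Lemma A.1 now gives $T_m\ge s(m-1)/4=\Omega(n^{3/2})$ with probability $1-e^{-\Omega(n)}$. ∎

## A Concentration

We use the following form of the Azuma–Hoeffding inequality [8]. Lower tails follow by changing signs.

**Lemma A.1.** *Let $\mathcal H_0\subseteq\dots\subseteq\mathcal H_N$ be $\sigma$-algebras. For $1\le i\le N$, let $R_i$ be an $\mathcal H_i$-measurable random variable with values in a fixed interval of length $4$, and suppose that $\mathbb E[R_i\mid\mathcal H_{i-1}]\le\mu$. Then, for every $x>0$,*
$$\mathbb P\Big[\frac1N\sum_{i=1}^NR_i>\mu+x\Big]\le e^{-x^2N/8}.$$
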